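\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\RepDG}{\operatorname{Rep}(\mathcal D(G))}

\begin{document}

\title{A short proof of the stability of charges in infinite quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cha, Naaijkens and Nachtergaele showed that almost localized and transportable endomorphisms of a quantum spin system form a braided tensor $C^*$-category, and that this category is stable under quasi-local dynamics. We give a short, self-contained proof. A single commutator estimate shows that the braiding of two charges is the limit of the group commutator of unitaries that carry them to infinity in disjoint cones. The braid equations then become group identities. Stability holds because a quasi-local automorphism does not change which sequences of unitaries do the carrying. In the application to abelian quantum double models no energy criterion is needed.
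\end{abstract}

\section{Introduction}

The anyons of a topologically ordered spin system are expected to depend only on its gapped phase. In exactly solvable models, such as Kitaev's quantum doubles~\cite{Kitaev}, they are described by endomorphisms of the observable algebra that are localized in cones. The methods of Doplicher, Haag and Roberts~\cite{DHR} and of Buchholz and Fredenhagen~\cite{BF} then produce a braided tensor category~\cite{FN,Naaijkens}. A perturbation of the Hamiltonian gives these endomorphisms tails. Cha, Naaijkens and Nachtergaele~\cite{CNN} proved that the category survives. They verify that almost localized endomorphisms admit an asymptopia and a bi-asymptopia, and apply two general theorems of Buchholz, Doplicher, Morchio, Roberts and Strocchi~\cite{BDMRS}.

Later constructions start from representations that are strictly localized in cones. Ogata~\cite{Ogata} assumes approximate Haag duality and carries error terms through the Buchholz--Fredenhagen argument. Bhardwaj et al.~\cite{BBC} give an axiomatic version for posets of regions, and Faurot et al.~\cite{FLPS} recast it in terms of Connes fusion. Liu et al.~\cite{Liu} recently showed that approximate Haag duality is equivalent to an exact inclusion of cone algebras, and observed that this simplifies Ogata's construction. These approaches let the sectors act on the von Neumann algebras of cones and compare the actions for different cones. They also provide direct sums and subobjects, which are not part of the theorem of~\cite{CNN}.

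The proof given here works with sequences of unitaries. We call $U=(U_n)$ a \emph{transporter} for $\rho$ if $\Ad U_n\circ\rho$ recedes to infinity inside a given cone. The product of two transporters is a transporter for the composite charge. If $U$ and $V$ transport $\rho$ and $\sigma$ in disjoint cones, then $VU$ transports $\rho\sigma$ and $UV$ transports $\sigma\rho$, and the braiding is their quotient,
\[
\varepsilon_{\rho,\sigma}=\lim_{n\to\infty}V_n^*U_n^*V_nU_n .
\]
Convergence and naturality come from one fact: operators that recede inside a cone asymptotically commute with operators that stay away from it. The braid equations are the usual expansions of the commutator of a product. We need no auxiliary algebra, no bi-asymptopia and no interpolation between cones, and decay rates play no part in the construction. Moreover, the perturbed and unperturbed systems have the same transporters, so the two categories are given by the same formulas.

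Several ingredients are borrowed, and we include their proofs. Computing modulo null sequences, and the resulting argument for the tensor product, are from~\cite[Lemma 1 and Theorem 4]{BDMRS}. Approximating an operator by averaging is standard, see~\cite{NSW}. Forms of asymptotic commutativity for cones appear in~\cite{CNN,Ogata}. The commutator formula is a symmetric version of the limit formulas in~\cite{BDMRS,Ogata}, and is close in spirit to the braiding on Connes' $\chi(M)$~\cite{CJP}. For abelian anyons it reflects the familiar commutation phase of string operators~\cite{Kitaev}. What we add is the observation that transporters, taken in a wide enough sense, are closed under products and unchanged by perturbations, so that this formula can carry the whole proof.

Section~\ref{sec:results} states the results. The category is constructed in Section~\ref{sec:sectors} and shown to be stable in Section~\ref{sec:stability}. These two sections use only textbook facts about operator algebras. Section~\ref{sec:qd} treats abelian quantum double models, taking the unperturbed model from~\cite{FN}.

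\section{Assumptions and main results}\label{sec:results}

Let $\Gamma=\ZZ^\nu$, with a finite-dimensional Hilbert space at each site. For $X\subset\Gamma$, let $\calA_X$ be the $C^*$-algebra generated by the observables at the sites of $X$, and put $\calA=\calA_\Gamma$. Homomorphisms always preserve adjoints, and $\NN=\{0,1,\dots\}$.

\subsection{Reference state and duality}

Fix a pure state $\omega_0$ with GNS triple $(\pi_0,\calH,\Omega)$. We identify $\calA$ with $\pi_0(\calA)$ and write $\calR(X)=\calA_X''$. The \emph{cone} with apex $p\in\RR^\nu$, unit axis $e$ and half-angle $\alpha\in(0,\pi)$ is
\[
\Lambda=\{x\in\Gamma:(x-p)\cdot e>|x-p|\cos\alpha\}.
\]
It is \emph{convex} if $\alpha<\pi/2$. We write $\Lambda(\theta,k)$ for the cone with the same axis, half-angle $\theta$ and apex $p+ke$, and put $\Lambda+k=\Lambda(\alpha,k)$. The set $\Lambda(\theta,k)$ increases with $\theta$ and decreases with $k$.

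Our only assumption on $\omega_0$ is a weak form of Haag duality.
\begin{enumerate}
\item[(D)] For each convex cone $C$ and each $\theta>0$ below its half-angle, there is $N\in\NN$ with $\calR(C)'\subset\calR(C(\theta,N)^c)$.
\end{enumerate}
The hypothesis of~\cite{CNN} is the \emph{strong approximate split property}: for some fixed $n_0$, whenever two cones satisfy $\Lambda\subset C+n_0$, there are $N$ and a type I factor $\calN$ with
\[
\calR(\Lambda+N)\subset\calN\subset\calR(C),\qquad \calR(C^c)\subset\calN'\subset\calR((\Lambda+N)^c).
\]
Taking $\Lambda=C+n_0$ gives $\calR(C)'\subset\calN'\subset\calR((C+n_0+N)^c)$, and hence (D). For $\nu=2$, approximate Haag duality also implies (D), by~\cite[Theorem 2.5]{Liu}.

\subsection{Superselection structure}

For an operator $T\in\calB(\calH)$, a homomorphism $\varphi:\calA\to\calB(\calH)$ and $X\subset\Gamma$, put
\[
|T|_X=\sup\|[T,A]\|,\qquad |\varphi|_X=\sup\|\varphi(A)-A\|,
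\]
where $A$ ranges over the unit ball of $\calA_X$. Let $(\varphi,\psi)$ be the space of $T\in\calB(\calH)$ with $T\varphi(A)=\psi(A)T$ for all $A\in\calA$. We write $\varphi\cong\psi$ if it contains a unitary. A \emph{decay function} is a function $f_\epsilon(n)\ge0$ that is non-increasing in both variables and is $O(n^{-q})$ for all $\epsilon>0$ and $q\in\NN$.

\begin{defn}[\cite{CNN}]
An endomorphism $\rho$ of $\calA$ is \emph{almost localized} in a cone $\Lambda$ of half-angle $\alpha$ if, for some decay function $f$,
\[
|\rho|_{\Lambda(\alpha+\epsilon,-n)^c}\le f_\epsilon(n)\qquad(0<\epsilon<\pi-\alpha,\ n\in\NN).
\]
It is \emph{transportable} if, in addition, for every cone $\Lambda'$ some endomorphism $\rho'\cong\rho$ is almost localized in $\Lambda'$, with a decay function that depends only on the half-angle $\beta$ of $\Lambda'$ and equals $f$ when $\beta\ge\alpha$.
\end{defn}

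\begin{defn}
Let $K$ be a convex cone of half-angle $\kappa$. A \emph{transporter} for $\rho$ in $K$ is a sequence $U=(U_n)$ of unitaries on $\calH$ such that, for some $\theta<\kappa$, the homomorphisms $\rho_n=\Ad U_n\circ\rho$ satisfy
\[
\lim_{n\to\infty}|\rho_n|_{K(\theta,k)^c}=0\qquad\text{for every }k\in\NN.
\]
\end{defn}

We do not require $\rho_n$ to map $\calA$ into itself. This freedom will allow us to multiply transporters.

Let $\Delta$ be a semigroup of endomorphisms of $\calA$, with the identity $\iota$ adjoined if necessary. It is a $C^*$-category with arrow spaces $(\rho,\sigma)$. Let $\calA_\Delta\subset\calB(\calH)$ be the $C^*$-algebra generated by $\calA$ and all arrows. Limits of operators are in norm unless we say otherwise.

\begin{thm}\label{thm:main}
Assume \textup{(D)}, and let $K$ be a convex cone. Suppose that each $\rho\in\Delta$ is transportable and is almost localized in a cone disjoint from some translate of $K$.
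\begin{enumerate}[\upshape(i)]
\item Each $\rho\in\Delta$ has transporters in every convex cone. It has a unique extension to an endomorphism $\widehat\rho$ of $\calA_\Delta$ such that
\begin{equation}\label{eq:ext}
\widehat\rho(T)=\lim_{n\to\infty}U_n^*TU_n\qquad(T\in\calA_\Delta)
\end{equation}
for every transporter $U$ for $\rho$ in $K$. The products $\rho\otimes\sigma=\rho\sigma$ and $R\otimes S=R\,\widehat\rho(S)$, for $R\in(\rho,\rho')$ and $S\in(\sigma,\sigma')$, make $\Delta$ a strict tensor $C^*$-category.
\item Let $\nu\ge2$, and choose disjoint convex cones $L,M\subset K$. If $U$ is a transporter for $\rho$ in $L$ and $V$ is one for $\sigma$ in $M$, then
\begin{equation}\label{eq:braid}
\varepsilon_{\rho,\sigma}=\lim_{n\to\infty}V_n^*U_n^*V_nU_n
\end{equation}
exists and does not depend on $U$ and $V$. These unitaries form a braiding on $\Delta$.
\end{enumerate}
\end{thm}

\begin{rem}
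This contains~\cite[Theorem 2.5]{CNN}, where the localization cones are also assumed convex. The sequences that define the extension in~\cite[Theorem 3.9]{CNN} are transporters in $K$, so the two extensions agree. Uniqueness is meant as in that theorem, namely subject to~\eqref{eq:ext}, and some such condition is necessary. In the toric code, let $\gamma$ be conjugation by a doubly infinite string of $\sigma^z$ inside a convex cone, and let $\Delta=\{\iota,\gamma\}$. Since $\gamma$ is outer and fixes $\omega_0$, we have $\calA_\Delta\cong\calA\rtimes_\gamma\ZZ_2$. The dual automorphism is then a second extension of $\iota$.
\end{rem}

\subsection{Stability under quasi-local automorphisms}

We call an automorphism $\tau$ of $\calA$ \emph{quasi-local} if for each $q\in\NN$ there is a constant $C_q$ such that
\begin{equation}\label{eq:LR}
\|[\tau(A),B]\|\le C_q\|A\|\|B\|\sum_{x\in X}\sum_{y\in Y}(1+|x-y|)^{-q}
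\end{equation}
for all finite disjoint $X,Y$ and all $A\in\calA_X$, $B\in\calA_Y$. The bound extends to infinite $X,Y$ by continuity. It also holds for $\tau^{-1}$, because $\|[\tau^{-1}(A),B]\|=\|[A,\tau(B)]\|$. The dynamics in the stability theorem of~\cite{CNN} are quasi-local in this sense at each fixed time. Write $\rho^\tau=\tau^{-1}\rho\tau$ and $\Delta^\tau=\tau^{-1}\Delta\tau$.

\begin{thm}\label{thm:stab}
Let $\tau$ be quasi-local.
\begin{enumerate}[\upshape(i)]
\item If $\rho$ is almost localized in $\Lambda$ and transportable for $\omega_0$, then $\rho^\tau$ is almost localized in $\Lambda$ and transportable for $\omega_0\circ\tau$.
\item Under the hypotheses of Theorem~\ref{thm:main}, its conclusions also hold for $\Delta^\tau$ with reference state $\omega_0\circ\tau$. The functor $\rho\mapsto\rho^\tau$, $T\mapsto T$ is an isomorphism of tensor $C^*$-categories, and it is braided if $\nu\ge2$.
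\end{enumerate}
\end{thm}

This contains~\cite[Theorems 2.6 and 4.8]{CNN}. There the braiding of $\Delta^\tau$ is defined by transfer from $\Delta$. Here it is computed by~\eqref{eq:braid} in the deformed system itself.

For the last result, let $G$ be a finite abelian group and $\omega_0$ the frustration-free ground state of its quantum double model. Fix a half-infinite ribbon in a convex cone $\Lambda_0$ disjoint from $K$. Let $\rho^{\chi,c}$, $(\chi,c)\in\widehat G\times G$, be the automorphisms along this ribbon, which are recalled in Section~\ref{sec:qd}.

\begin{thm}\label{thm:qd}
Let $\tau$ be quasi-local, and take $\omega_0\circ\tau$ as the reference state.
\begin{enumerate}[\upshape(i)]
\item Every almost localized and transportable endomorphism is, as a representation, a direct sum of copies of the $|G|^2$ inequivalent irreducible representations $(\rho^{\chi,c})^\tau$.
\item Let $\Delta$ be a semigroup that contains these automorphisms and whose elements are as in Theorem~\ref{thm:main}. Then~\eqref{eq:ext} and~\eqref{eq:braid} make $\Delta$ a braided tensor $C^*$-category. Its objects with $\dim(\rho,\rho)<\infty$, with finite direct sums adjoined, form a category that is braided tensor equivalent to $\RepDG$.
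\end{enumerate}
\end{thm}

Part (i) shows that the finite energy criterion of~\cite[Theorem 2.7]{CNN} is redundant, as conjectured there. The proof of that theorem compares the irreducible objects of the two categories. In (ii) we make the convention on direct sums explicit; we do not claim that every direct sum is realized by an endomorphism of $\calA$.

\section{Transporters and superselection sectors}\label{sec:sectors}

\subsection{Locality of intertwiners}

\begin{lemma}\label{lem:est}
Let $X,Y\subset\Gamma$ and $S,T\in\calB(\calH)$, and let $\varphi,\psi:\calA\to\calB(\calH)$ be homomorphisms.
\begin{enumerate}[\upshape(a)]
\item If $T\in(\varphi,\psi)$, then $|T|_X\le\|T\|\,(|\varphi|_X+|\psi|_X)$.
\item If $T\in\calA$, then $\|\varphi(T)-T\|\le|\varphi|_{X^c}\|T\|+2|T|_X$.
\item If $\calR(X)'\subset\calR(Y)$, then $\|[S,T]\|\le|S|_Y\|T\|+2\|S\|\,|T|_X$.
\end{enumerate}
\end{lemma}

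\begin{proof}
Part (a) follows from $[T,A]=T(A-\varphi(A))+(\psi(A)-A)T$.

Exhaust $X$ by increasing finite sets $X_j$, and let $T_j$ be the Haar average of $uTu^*$ over the unitaries $u\in\calA_{X_j}$. A weak limit point $T'$ of $(T_j)$ satisfies
\[
T'\in\calR(X)',\qquad\|T'\|\le\|T\|,\qquad\|T-T'\|\le|T|_X.
\]
For local $T$ the sequence $(T_j)$ is eventually a fixed element of $\calA_{X^c}$. Averaging is contractive, so $T'\in\calA_{X^c}$ for every $T\in\calA$. This gives (b). In (c) we have $T'\in\calR(Y)$, so $\|[S,T']\|\le|S|_Y\|T'\|$ by Kaplansky's density theorem.
\end{proof}

From now on $K,L,M$ are convex cones, and $\kappa$ is the half-angle of $K$. A single operator or homomorphism is regarded as a constant sequence, and operations on sequences are termwise.

\begin{defn}
Let $(z_n)$ be a bounded sequence of operators, or a sequence of homomorphisms $\calA\to\calB(\calH)$. We say that it
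\begin{itemize}
\item \emph{escapes in $K$} if for some $\theta<\kappa$ we have $\lim_n|z_n|_{K(\theta,k)^c}=0$ for all $k\in\NN$;
\item \emph{avoids $K$} if for every $\theta<\kappa$ we have $\lim_k\limsup_n|z_n|_{K(\theta,k)}=0$.
\end{itemize}
\end{defn}

Thus $U$ is a transporter for $\rho$ in $K$ exactly when $(\Ad U_n\circ\rho)$ escapes in $K$. The next lemma is the only use of (D) in the construction.

\begin{lemma}\label{lem:key}
Assume \textup{(D)}. If $(S_n)$ escapes in $K$ and $(T_n)$ avoids $K$, then $\|[S_n,T_n]\|\to0$.
\end{lemma}

\begin{proof}
Let $\theta$ be an angle for which $(S_n)$ escapes, and take $\theta<\theta'<\kappa$. For each $k$, (D) gives $N$ with $\calR(K(\theta',k))'\subset\calR(K(\theta,k+N)^c)$. By Lemma~\ref{lem:est}(c),
\[
\limsup_n\|[S_n,T_n]\|\le2\sup_n\|S_n\|\cdot\limsup_n|T_n|_{K(\theta',k)}.
\]
Now let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:rules}
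\begin{enumerate}[\upshape(a)]
\item The operator sequences that avoid $K$ form a $C^*$-algebra containing $\calA$.
\item If $(\varphi_n)$ and $(\psi_n)$ both escape in $K$, or both avoid $K$, then so does every bounded sequence $T_n\in(\varphi_n,\psi_n)$.
\item If $L\subset K$, then escaping in $L$ implies escaping in $K$, and avoiding $K$ implies avoiding $L$. If $L\cap M=\emptyset$, then escaping in $L$ implies avoiding $M$.
\item If $\rho$ is almost localized in a cone $\Lambda$ disjoint from a translate of $K$, then $\rho$ avoids $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $|\cdot|_X$ is a seminorm with $|T^*|_X=|T|_X\le2\|T\|$ and $|ST|_X\le|S|_X\|T\|+\|S\||T|_X$, and that a finite set misses $K(\theta,k)$ for large $k$. Part (b) follows from Lemma~\ref{lem:est}(a).

Let $\theta$ be below the half-angle of $L$. Seen from any fixed point, the directions of the points of $L(\theta,k)$ approach the closed spherical cap of radius $\theta$ about the axis of $L$, uniformly as $k\to\infty$. If $L\subset K$, this compact cap lies in the open cap of directions of $K$. Hence there is $\theta'<\kappa$ such that each $K(\theta',k')$ contains $L(\theta,k)$ for all large $k$. This proves the first two claims of (c). The third follows from $M\subset L(\theta,0)^c$.

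For (d), apply the same observation to $K$. The cap of radius $\theta<\kappa$ is at positive distance from the directions of $\Lambda$. So there is $\epsilon>0$ such that, for each $n$, we have $K(\theta,k)\subset\Lambda(\alpha+\epsilon,-n)^c$ for all large $k$. Then $|\rho|_{K(\theta,k)}\le f_\epsilon(n)$.
\end{proof}

\begin{lemma}\label{lem:transp}
Let $\rho$ and $\sigma$ be endomorphisms of $\calA$.
\begin{enumerate}[\upshape(a)]
\item If $\rho$ is transportable, it has a transporter in every convex cone $K$.
\item If $U$ is a transporter for $\rho$ in $K$, so is every subsequence, and $U_n^*AU_n\to\rho(A)$ for $A\in\calA$.
\item If $U$ and $V$ are transporters for $\rho$ and $\sigma$ in $K$, and $\sigma$ avoids $K$, then $VU$ is a transporter for $\rho\sigma$ in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\beta=\kappa/4$. Choose $\rho_n=\Ad U_n\circ\rho$ almost localized in $K(\beta,2n)$, with a common decay function $g$. Then $|\rho_n|_{K(2\beta,k)^c}\le g_\beta(n)$ for $n\ge k$.

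(b) The first claim is clear. The second holds for local $A$, since $\|U_n^*AU_n-\rho(A)\|=\|A-\rho_n(A)\|$, and hence for all $A$.

(c) Take $\theta<\kappa$ that works for both $U$ and $V$, and write $K_j=K(\theta,j)$. Let $A$ be in the unit ball of $\calA_{K_k^c}$ and let $j\ge k$. For $B\in\calA_{K_j}$ we have $[\sigma(A),B]=[\sigma(A),B-\sigma(B)]$, so $|\sigma(A)|_{K_j}\le2|\sigma|_{K_j}$. By Lemma~\ref{lem:est}(b),
\begin{align*}
\|\Ad(V_nU_n)(\rho\sigma(A))-A\|&\le\|\rho_n(\sigma(A))-\sigma(A)\|+\|\sigma_n(A)-A\|\\
&\le|\rho_n|_{K_j^c}+4|\sigma|_{K_j}+|\sigma_n|_{K_k^c}.
\end{align*}
The bound does not depend on $A$. Let $n\to\infty$ and then $j\to\infty$.
\end{proof}

\subsection{Tensor product and braiding}

For bounded operator sequences, write $S\approx T$ if $\|S_n-T_n\|\to0$. This relation respects products. If $T\approx T'$ for every subsequence $T'$ of $T$, then $T$ converges. Indeed, if $T$ is not Cauchy, there are $\delta>0$ and increasing indices $m(n)$ with $\|T_{m(n)}-T_n\|\ge\delta$ for all $n$.

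\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:rules}(d), (b) and (a), all elements of $\Delta$ and of $\calA_\Delta$ avoid $K$. Transporters exist by Lemma~\ref{lem:transp}(a).

\emph{Tensor product.} Let $R\in(\rho,\rho')$, and let $U,U'$ be transporters for $\rho,\rho'$ in $K$. The sequence $U'RU^*$ intertwines $(\rho_n)$ with $(\rho'_n)$, so it escapes in $K$. By Lemma~\ref{lem:key} it asymptotically commutes with each $T\in\calA_\Delta$. Equivalently,
\begin{equation}\label{eq:int}
R\cdot U^*TU\approx U'^*TU'\cdot R.
\end{equation}
Taking $\rho'=\rho$ and $R=1$, we see that $U^*TU$ is independent of $U$ up to $\approx$. Since subsequences of transporters are transporters, it converges. So~\eqref{eq:ext} defines a homomorphism $\widehat\rho:\calA_\Delta\to\calB(\calH)$, which extends $\rho$ by Lemma~\ref{lem:transp}(b).

Applying $\widehat\rho$ to $S\sigma(A)=\sigma'(A)S$ shows that it maps $(\sigma,\sigma')$ into $(\rho\sigma,\rho\sigma')$. Hence it maps $\calA_\Delta$ into itself. By~\eqref{eq:int}, $\widehat\rho$ and $\widehat{\rho'}$ have the same intertwiners as $\rho$ and $\rho'$. Finally, $\widehat\iota$ is the identity, and Lemma~\ref{lem:transp}(c) gives $\widehat{\rho\sigma}(T)\approx U^*V^*TVU\approx\widehat\rho\,\widehat\sigma(T)$. Thus $\rho\mapsto\widehat\rho$ identifies $\Delta$ with a full tensor subcategory of the endomorphisms of $\calA_\Delta$. This proves (i).

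\emph{Braiding.} Let $U,U'$ be transporters for $\rho,\rho'$ in $L$, and let $V,V'$ be transporters for $\sigma,\sigma'$ in $M$. By Lemma~\ref{lem:rules}(c) they are also transporters in $K$, so~\eqref{eq:ext} applies to them. The sequence $U$ intertwines $\rho$ with $(\rho_n)$, and both of these avoid $M$. Hence $U$ avoids $M$. The same holds for $U'$, and likewise $V$ and $V'$ avoid $L$.

Given $R\in(\rho,\rho')$ and $S\in(\sigma,\sigma')$, put $\widetilde R=U'RU^*$ and $\widetilde S=V'SV^*$. The sequence $\widetilde R$ escapes in $L$, so by Lemma~\ref{lem:key} it asymptotically commutes with $V'$ and with $\widetilde S$. Similarly $\widetilde S$ asymptotically commutes with $U'$. Therefore
\begin{align*}
V'U'\,(R\otimes S)&\approx V'U'R\,U^*SU=V'\widetilde RSU\approx\widetilde R\widetilde S\,VU,\\
U'V'\,(S\otimes R)&\approx U'V'S\,V^*RV=U'\widetilde SRV\approx\widetilde S\widetilde R\,UV.
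\end{align*}
Put $E=(UV)^*VU$ and $E'=(U'V')^*V'U'$. As $\widetilde R\widetilde S\approx\widetilde S\widetilde R$, we obtain
\begin{equation}\label{eq:nat}
E'\,(R\otimes S)\approx(S\otimes R)\,E.
\end{equation}
With $\rho'=\rho$, $\sigma'=\sigma$ and $R=S=1$, this says that $E$ is independent of $U$ and $V$ up to $\approx$. So $E$ converges to a unitary $\varepsilon_{\rho,\sigma}$. The identity $E\cdot(VU)^*A(VU)=(UV)^*A(UV)\cdot E$ shows that $\varepsilon_{\rho,\sigma}\in(\rho\sigma,\sigma\rho)$, and~\eqref{eq:nat} is naturality.

By Lemma~\ref{lem:transp}(c), $U'U$ is a transporter for $\rho\rho'$ in $L$, and $V'V$ is one for $\sigma\sigma'$ in $M$. In any group, the commutator $c(U,V)=V^{-1}U^{-1}VU$ satisfies
\[
c(U'U,V)=c(U,V)\cdot U^{-1}c(U',V)U,\qquad c(U,V'V)=V^{-1}c(U,V')V\cdot c(U,V).
\]
In the limit these become
\[
\varepsilon_{\rho\rho',\sigma}=\varepsilon_{\rho,\sigma}\,\widehat\rho(\varepsilon_{\rho',\sigma}),\qquad
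\varepsilon_{\rho,\sigma\sigma'}=\widehat\sigma(\varepsilon_{\rho,\sigma'})\,\varepsilon_{\rho,\sigma},
\]
which are the braid equations.
\end{proof}

\section{Stability of the category}\label{sec:stability}

\subsection{A Lieb--Robinson estimate for cones}

Bounds of the following kind go back to Schmitz; see~\cite[Appendix A]{CNN}. We only need superpolynomial decay, for which an elementary inequality is enough.

\begin{lemma}\label{lem:cone}
Let $\tau$ be quasi-local. There is a decay function $h$ with the following property. For every cone $\Lambda$, all $0<\theta<\theta+\eta<\pi$, $k\in\RR$ and $s\ge0$, every homomorphism $\varphi:\calA\to\calB(\calH)$, and every $A$ in the unit ball of $\calA_{\Lambda(\theta+\eta,k)^c}$,
\begin{equation}\label{eq:cone}
\|\varphi(\tau(A))-\tau(A)\|\le|\varphi|_{\Lambda(\theta,k+s)^c}+2h_\eta(s).
\end{equation}
\end{lemma}

\begin{proof}
Put $X=\Lambda(\theta,k+s)$ and $Y=\Lambda(\theta+\eta,k)^c$. By Lemma~\ref{lem:est}(b), it suffices to find $h$ with $|\tau(A)|_X\le h_\eta(s)$.

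Two vectors at angle $\phi$ satisfy
\[
|u-w|^2=(|u|+|w|)^2\sin^2(\phi/2)+(|u|-|w|)^2\cos^2(\phi/2).
\]
So $|u-w|\ge b\,(|u|+|w|)$ when $\phi\ge\eta$, where $b=\sin(\eta/2)$. Place the origin at the apex of $\Lambda(\theta+\eta,k)$, and let $x\in X$, $y\in Y$. The angle between $x$ and $y$ is at least $\eta$, and so is the angle between $x-se$ and $-se$. Hence
\[
|x-y|\ge b\,(|x|+|y|),\qquad|x|\ge bs,
\]
also when $y=0$ or $s=0$. Thus $1+|x-y|$ is at least $b^2$ times each of $1+|x|$, $1+|y|$ and $1+s$. Using~\eqref{eq:LR} with the exponent $r=q+2\nu+2$, we get
\[
|\tau(A)|_X\le C_r\,b^{-2r}(1+s)^{-q}\Bigl(\sup_{p\in\RR^\nu}\sum_{x\in\Gamma}(1+|x-p|)^{-\nu-1}\Bigr)^2.
\]
Let $h_\eta(s)$ be the infimum of the right-hand side over $q\in\NN$.
\end{proof}

\subsection{Invariance of transporters}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The GNS representation of $\omega_0\circ\tau$ is $\pi_0\circ\tau$, and $(\pi_0\circ\tau)\circ\rho^\tau=(\pi_0\circ\rho)\circ\tau$. So $\rho^\tau$ and $\sigma^\tau$ have the same intertwiners for the new reference state as $\rho$ and $\sigma$ have for the old one.

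(i) Apply~\eqref{eq:cone} with $\varphi=\rho$, $\theta=\alpha+\epsilon/2$, $\eta=\epsilon/2$, $k=-n$ and $s=\lceil n/2\rceil$. Since $\|\rho^\tau(A)-A\|=\|\rho(\tau(A))-\tau(A)\|$, this gives
\[
|\rho^\tau|_{\Lambda(\alpha+\epsilon,-n)^c}\le f_{\epsilon/2}(\lfloor n/2\rfloor)+2h_{\epsilon/2}(n/2).
\]
The right-hand side is a decay function that depends on $f$ and $\tau$ but not on the cone. The same bound applies to each transported copy $\rho'\cong\rho$. Hence $\rho^\tau$ is transportable, with the required uniformity of decay functions.

(ii) Let $U$ be a transporter for $\rho$ in a convex cone $K$, with angle $\theta$, and take $\eta>0$ with $\theta+\eta<\kappa$. In the new representation $A$ acts as $\tau(A)$, and $\Ad U_n\circ\rho^\tau$ sends $A$ to $\rho_n(\tau(A))$. By~\eqref{eq:cone},
\[
\limsup_n\ \sup\bigl\{\|\rho_n(\tau(A))-\tau(A)\|:A\in\calA_{K(\theta+\eta,k)^c},\ \|A\|\le1\bigr\}\le2h_\eta(s)
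\]
for all $k,s\in\NN$. The left-hand side therefore vanishes, and $U$ is a transporter for $\rho^\tau$ in $K$. The lemma does not use (D), so we may exchange the two reference states and replace $\tau$ by $\tau^{-1}$ to get the converse.

The two systems thus have the same arrows, the same algebra $\calA_\Delta\subset\calB(\calH)$, and the same transporters in every convex cone. So the limits~\eqref{eq:ext} and~\eqref{eq:braid} exist for $\Delta^\tau$ and are the same operators as for $\Delta$. Since $(\rho\sigma)^\tau=\rho^\tau\sigma^\tau$, the functor is an isomorphism that preserves the tensor product and the braiding.
\end{proof}

\section{Application: abelian quantum double models}\label{sec:qd}

\subsection{The model and its perturbations}

The spins now sit on the edges of $\ZZ^2$, and an edge belongs to a cone if both endpoints do. This changes distances by a bounded amount, and the preceding proofs apply with different constants. Let $A_v^g$ and $B_f^h$, for $g,h\in G$, be the star and plaquette operators. They commute because $G$ is abelian. The \emph{constraints} are the projections $A_v=|G|^{-1}\sum_gA_v^g$ and $B_f=B_f^{1}$, where $1$ is the unit of $G$. We use the following facts about the unperturbed model~\cite{FN,Naaijkens}.

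\begin{enumerate}[(Q1)]
\item Exactly one state $\omega_0$ takes the value $1$ on all constraints. It is pure and satisfies Haag duality for convex cones, hence (D).
\item A half-infinite ribbon starting at a site $(v,f)$ and a label $(\chi,c)\in\widehat G\times G$ define an automorphism that acts trivially off the ribbon. It multiplies $A_v^g$ by $\chi(g)$, shifts the flux label of $B_f^h$ by $c^{-1}$, and fixes all other star and plaquette operators. Two such automorphisms are equivalent if and only if their labels agree, and labels multiply under composition.
\item Let $\Delta_0$ be the group of automorphisms $\rho^{\chi,c}$ along a fixed ribbon in $\Lambda_0$. Choose an auxiliary convex cone $C$ disjoint from $\Lambda_0$, and let $\rho^a$ be the weakly continuous extension of $\rho\in\Delta_0$ to the algebras $\calR((C+k)^c)$. Give $\Delta_0$ the product $R\otimes S=R\rho^a(S)$ and the braiding $V^*\rho^a(V)$, where $V$ moves $\sigma$ into a cone between $\Lambda_0$ and $C$ on a prescribed side. With finite direct sums adjoined, $\Delta_0$ is braided tensor equivalent to $\RepDG$.
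\end{enumerate}
Choosing the other side reverses the braiding. This does not affect (Q3), since $\chi\mapsto\overline\chi$ induces an equivalence of $\RepDG$ with its reverse.

Perturbations enter through the spectral flow~\cite{BMNS}. Consider a $C^1$ path of Hamiltonians $H(s)$ whose interactions and their derivatives decay exponentially, uniformly in $s$. Suppose that the low-lying spectrum in finite volume is separated from the rest by a gap that is uniform in $s$ and in the volume. The spectral flow then gives automorphisms $\alpha_s$ that satisfy~\eqref{eq:LR} and carry the limiting low-energy states of $H(0)$ onto those of $H(s)$. Small perturbations of the quantum double Hamiltonian keep the gap open~\cite{BHM}. Theorem~\ref{thm:qd} with $\tau=\alpha_s$ therefore applies to the perturbed ground states $\omega_0\circ\alpha_s$ considered in~\cite{CNN}.

\subsection{Stability of the anyons}

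The proof of part (i) shows that only finitely many constraints can be violated. Bols and Vadnerkar~\cite{BV} use this strategy for strictly localized sectors.

\begin{proof}[Proof of Theorem~\ref{thm:qd}]
Theorem~\ref{thm:stab}(i), applied to $\tau^{-1}$, pulls the endomorphisms back to the reference state $\omega_0$. By Theorem~\ref{thm:stab}(ii) we may then assume $\tau=\iota$.

(i) For a finite set $\Sigma$ of constraints, let $P_\Sigma$ be their product. We claim that for every unit vector $\xi$,
\begin{equation}\label{eq:far}
\sup_\Sigma\|(1-\rho(P_\Sigma))\xi\|\to0\qquad(r\to\infty),
\end{equation}
where $\Sigma$ ranges over the finite sets supported outside the ball of radius $r$. Choose convex cones $K_1,K_2$ so far apart that no constraint meets both. Then $\Sigma=\Sigma_1\cup\Sigma_2$ with $\Sigma_i$ supported in $K_i^c$, and $1-P_\Sigma\le(1-P_{\Sigma_1})+(1-P_{\Sigma_2})$. So we may assume that $\Sigma$ is supported in $K_1^c$. With a transporter $U$ for $\rho$ in $K_1$,
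\[
\|(1-\rho(P_\Sigma))\xi\|\le|\rho_n|_{K_1^c}+\|(1-P_\Sigma)U_n\xi\|.
\]
Fix $n$ so that the first term is small, and approximate $U_n\xi$ by $A\Omega$ with $A$ local. For large $r$ we have $P_\Sigma A\Omega=AP_\Sigma\Omega=A\Omega$. This proves~\eqref{eq:far}.

Let $E_r$ be the infimum of the projections $\rho(P_\Sigma)$ in~\eqref{eq:far}. Then $E_r\uparrow1$ strongly. The finitely many remaining operators $\rho(A_v^g)$ and $\rho(B_f^h)$ commute with $E_r$ and with each other, and have finite spectrum. Hence $\calH$ is the closed span of joint unit eigenvectors $\xi$ of all $\rho(A_v^g)$ and $\rho(B_f^h)$ that violate only finitely many constraints.

For such a $\xi$, (Q2) provides a finite product $\gamma$ of ribbon automorphisms such that $\omega_0\circ\gamma$ has the same eigenvalues. The state $\langle\xi,\rho(\gamma^{-1}(\cdot))\xi\rangle$ takes the value $1$ on all constraints, so it is $\omega_0$ by (Q1). Thus $\xi$ generates an irreducible subrepresentation equivalent to $\gamma$, and hence to some $\rho^{\chi,c}$. A representation spanned by irreducible subrepresentations is a direct sum of copies of them.

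(ii) Theorem~\ref{thm:main} gives the braided structure. By (i), an object with $\dim(\rho,\rho)<\infty$ is a finite direct sum of objects of $\Delta_0$. It remains to compare the structure induced on $\Delta_0$ with that of (Q3).

Take $\theta$ below the half-angles of $L$ and $M$, and use $C=L(\theta,0)$. By (Q2), choose $U_n$ moving $\rho$ to a ribbon in $L(\theta,n)$, and $V_n$ moving $\sigma$ to a ribbon in $M(\theta,n)$. These sequences are transporters. The $V_n$ and the arrows $S$ of $\Delta_0$ commute with $\calA_L$, so by (D) they lie in $\calR((C+N)^c)$ for some $N$. For $n\ge N$, the map $\Ad U_n^*$ is a weakly continuous extension of $\rho$ to this algebra, and so equals $\rho^a$ there. Hence $\widehat\rho(S)=\rho^a(S)$ and $V_n^*U_n^*V_nU_n=V_n^*\rho^a(V_n)$, as required.
\end{proof}

\section{Concluding remarks}

A transporter in a subcone is a transporter in the larger cone. Shrinking $K$, $L$ or $M$ therefore changes neither~\eqref{eq:ext} nor~\eqref{eq:braid}. This recovers the independence of the forbidden direction along chains of nested cones~\cite[Lemma 3.10]{CNN}. Exchanging $L$ and $M$ inverts the group commutator and so reverses the braiding.

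Apart from the existence of transporters, the proof of Theorem~\ref{thm:main} uses only that the endomorphisms avoid $K$. It therefore also applies to charges whose tails tend to zero arbitrarily slowly. It does not supply direct sums, subobjects or conjugates; for the first two, see~\cite{BBC,Ogata}.

\end{document}
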